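# A valence formula for false and mock theta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the zeros of every nonzero homogeneous element of the ring generated by modular forms, false theta functions, mock theta functions and their derivatives. The number of zeros in $|q|<\varrho$ is $(\kappa+o(1))/(1-\varrho)$, where the rational number $\kappa$ is determined by the weight and the radial behaviour at roots of unity. Unless the function is modular, $\kappa\ge 1/4$ and the zeros equidistribute along the unit circle. The bound $1/4$ is sharp. For Ramanujan's third order mock theta function $f(q)$ we find $\kappa=1/3$. For the false theta series modulo $8$ studied by Raghava we find $\kappa=3/4$, which answers his question whether it has infinitely many zeros.

## 1. Introduction

### Previous results

The classical valence formula counts the zeros of a modular form in terms of its weight and its orders at the cusps. Its proof does not apply to false or mock theta functions, and I know of no asymptotic count of zeros for any such function. Raghava [R] proved that
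$$D(q)=\sum_{n\ge0}(-1)^{n(n+1)/2}(2n+1)q^{n(n+1)/2}=1-3q-5q^3+7q^6+\cdots$$
has exactly one zero in $|q|\le\frac12$ and exactly one in $(-1,1)$. He left open whether it has infinitely many zeros in the unit disc.

The closest general results concern quasimodular forms. El Basraoui and Sebbar [ES] showed that $E_2$ has infinitely many inequivalent zeros, and these were located in [IJT, WY]. Van Ittersum and Ringeling [IR] gave exact counts in translates of the fundamental domain for level one forms of depth one with real coefficients, and a qualitative result in higher depth. Kina and Shin [KS] recently studied the derivatives of $\eta^3$.

### Definitions

Write $e(x)=e^{2\pi ix}$, $\tau=x+iy\in\mathbb H$ and $q=e(\tau)$. A *$q$-series* is a series $\sum a_\mu q^\mu$, convergent on $\mathbb H$, whose exponents are bounded below and lie in $\frac1N\mathbb Z$ for some $N$. Its least exponent is its order, $\operatorname{ord}$.

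A *modular form* has weight in $\frac12\mathbb Z$, is invariant under a finite index subgroup of the metaplectic group $\mathrm{Mp}_2(\mathbb Z)$, and is holomorphic on $\mathbb H$ and meromorphic at the cusps. It is *entire* if it is holomorphic at the cusps.

Let $k\in\{\frac12,\frac32\}$. Let $g=\sum a_\mu q^\mu$ be an entire form of weight $2-k$, assumed cuspidal if $k=\frac12$. Put
$$\tilde g(\tau)=\sum_{\mu>0}a_\mu\mu^{k-1}q^\mu,\qquad g^*(\tau)=\int_y^\infty\overline{g(x+it)}\,(t+y)^{-k}\,dt .$$

We call $\tilde g$ a *false form* of weight $k$. A holomorphic function $M$ is a *mock form* of weight $k$ if $\widehat M=M+g^*$ is invariant in weight $k$ under a finite index subgroup and
$$\widehat M|\gamma=Q_\gamma+(g|\gamma)^*\qquad(\gamma\in \mathrm{Mp}_2(\mathbb Z))$$
with $q$-series $Q_\gamma$. In both cases we call $g$ the *shadow*. The classical false and mock theta functions arise when $g$ is a unary theta series [Za2].

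Let $\mathcal R_k$ be the span of all products, of total weight $k$, of modular forms, $E_2$, and derivatives $\partial^jZ$ ($j\ge0$) of false and mock forms $Z$. Differentiation raises the weight by $2$.

### New results

For a reduced fraction $a/c$ with $c>0$, define the *radial order*
$$v_F(a/c)=\liminf_{y\to0^+}\Big(-\frac{c^2y}{2\pi}\log|F(a/c+iy)|\Big).$$
Zeros are always counted with multiplicity.

**Theorem 1 (valence formula).** *Let $0\ne F\in\mathcal R_k$. Then $v_F$ takes rational values and is constant on each cusp class of some finite index subgroup. Let $\bar v_F$ be its mean over these cusps, weighted by their widths, and put*
$$\kappa(F)=\frac k2-6\,\bar v_F .$$
*For every bounded interval $I$, as $\varepsilon\to0$,*
$$\#\{\rho:\ F(\rho)=0,\ \operatorname{Re}\rho\in I,\ \varepsilon<\operatorname{Im}\rho\le1\}=\big(\kappa(F)+o(1)\big)\frac{|I|}{2\pi\varepsilon}.\tag{1}$$

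The region in (1) has hyperbolic area about $|I|/\varepsilon$, and a fundamental domain of $\mathrm{SL}_2(\mathbb Z)$ has area $\pi/3$. So the theorem says that
$$(\text{mean number of zeros per fundamental domain})+\bar v_F=\frac k{12}.$$
If $F=q^bF_0(q)$ with a power series $F_0$, then $F_0$ has $(\kappa(F)+o(1))/(1-\varrho)$ zeros in $|q|<\varrho$. Their arguments equidistribute when $\kappa(F)>0$.

**Theorem 2 (gap theorem).** *If $F\in\mathcal R_k$ is not a modular form, then $\kappa(F)\ge\frac14$. This bound is attained.*

In particular, if $F\in\mathcal R_k$ has a product expansion $q^b\prod_n(1-q^n)^{e_n}$ with $\limsup|e_n|^{1/n}\le1$, then $F$ is modular. Indeed, such a product has no zeros in $\mathbb H$.

**Theorem 3 (all values).** *Let $Z$ be a false or mock form with nonzero shadow. Let $F=\partial^jZ+B$, where $B$ is zero or a derivative (of order $\ge0$) of an entire form, and both terms have weight $k$. Then $v_F=0$ if $Z$ is false, and $v_F(\gamma\infty)=\min(0,\operatorname{ord}Q_\gamma)$ if $Z$ is mock. For every finite $q$-series $p$, the zeros of $F-p$ satisfy (1) with the same constant $\kappa(F)$.*

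**Corollary 4.** *Each series below takes every complex value $(\kappa+o(1))/(1-\varrho)$ times in $|q|<\varrho$, at points whose arguments equidistribute.*

| Series | $\kappa$ |
|---|---|
| $\sum_{n\ge1}\chi(n)n^\nu q^{n^2}$, where $\nu\in\mathbb Z_{\ge0}$, $\chi$ is periodic, and $\chi(-n)\not\equiv(-1)^\nu\chi(n)$ | $\frac\nu2+\frac14$ |
| Rogers' false theta function $\sum_{n\ge0}(-1)^nq^{n(n+1)/2}$ | $\frac14$ |
| $D(q)$ | $\frac34$ |
| Ramanujan's third order mock theta functions $f(q)$ and $\omega(q)$ | $\frac13$ |
| The generating function of the Hurwitz class numbers | $\frac34$ |
| The Mathieu moonshine series $-1+45q+231q^2+\cdots$ | $1$ |

We obtain no rate of convergence in (1), and we do not address the other questions in [R].

### Method

We count zeros through $\Delta\log|F|$, as in [Ru]. The function $y^{k/2}F$ extends continuously to a homogeneous space, where horocycles equidistribute. This point of view comes from the theory of theta sums [CM], and is related to the completions in [BN] and the limits in [BD].

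The difficulty is that the logarithm is unbounded, so we need a lower bound for $F$ near every rational, uniform in the rational. We derive it from the continuation of period integrals to sectors wider than a half-plane. The Stokes phenomenon for these integrals is studied in [HLSS], and the proof of Lemma 9 is an elementary form of Écalle's alien differentiation.

## 2. A counting criterion

For a function $F$ of weight $k$ and a reduced fraction $r=a/c$ with $c>0$, put
$$F^{[r]}(z)=(cz)^{-k}F\Big(r-\frac1{c^2z}\Big)\qquad(z\in\mathbb H).$$
Let $\mathcal D_t$ be the disc $|z-it|\le t/2$. Let $b_\tau\in\mathrm{Mp}_2(\mathbb R)$ be the map $z\mapsto x+yz$, taken with the positive square root.

Let $\Gamma$ have finite index in $\mathrm{Mp}_2(\mathbb Z)$, and give $\mathcal X=\Gamma\backslash\mathrm{Mp}_2(\mathbb R)$ its invariant probability measure. We use the equidistribution of expanding horocycles, a standard consequence of mixing [EM, KM]. For bounded continuous $\Psi$ on $\mathcal X$ and $\psi\in C_c(\mathbb R)$, it states that
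$$\lim_{y\to0}\int\psi(x)\Psi(b_{x+iy})\,dx=\int_{\mathbb R}\psi\cdot\int_{\mathcal X}\Psi .\tag{2}$$

**Proposition 5.** *Let $F$ be holomorphic on $\mathbb H$, let $k\in\mathbb R$, and let $v:\mathbb P^1(\mathbb Q)\to\mathbb R$ be $\Gamma$-invariant, with width-weighted mean $\bar v$. Put $G_r(z)=e(-v(r)z)F^{[r]}(z)$. Suppose there are a continuous $\Phi$ on $\mathcal X$ and a constant $A\ge2$ such that:*

* **(A)** *$y^{k/2}F(\tau)-\Phi(b_\tau)\to0$ uniformly as $y\to0$;*
* **(U)** *$|G_r(z)|\le A$ for all $r\in\mathbb Q$ and $\operatorname{Im}z\ge\frac12$;*
* **(L)** *$\max_{\mathcal D_t}\log|G_r|\ge-At^{2/3}$ for all $r\in\mathbb Q$ and $t\ge A$.*

*Then $v_F=v$ on $\mathbb Q$, and (1) holds with $\kappa=k/2-6\bar v$.*

*Proof.* By definition, $v_F(r)=v(r)-\limsup_{t\to\infty}(2\pi t)^{-1}\log|G_r(it)|$. This is at least $v(r)$ by (U). If it were larger, then $G_r(it)\ll e^{-\delta t}$ for some $\delta>0$. The Phragmén–Lindelöf principle in the quadrants $\pm\operatorname{Re}z\ge0$, $\operatorname{Im}z\ge\frac12$ would give $G_r(z)\ll e^{-\delta\operatorname{Im}z}$, contradicting (L). So $v_F=v$.

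**Step 1: removing the cusp terms.** Let $d\sigma=dx\,dy/y^2$ and $\Delta=y^2(\partial_x^2+\partial_y^2)$. Put $H_{a/c}(\tau)=y/|c\tau-a|^2$ and $H_\infty(\tau)=y$. Recall that $\max_rH_r\ge\sqrt3/2$, and that $H_rH_{r'}\le1$ for $r\ne r'$.

Fix a smooth $\beta$ with $\beta(t)=0$ for $t\le\frac32$ and $\beta(t)=t$ for $t\ge2$. Define
$$\lambda=2\pi\sum_{r\in\mathbb P^1(\mathbb Q)}v(r)\,\beta(H_r),\qquad w=\log\big(y^{k/2}|F|\big)+\lambda .$$
The function $\lambda$ is smooth and $\Gamma$-invariant, and $\Delta\lambda=2\pi\sum_r v(r)H_r^2\beta''(H_r)$ is bounded. A cusp $r$ of width $m$ contributes $2\pi m\,v(r)$ to $\int_{\Gamma\backslash\mathbb H}\Delta\lambda\,d\sigma$. The area of $\Gamma\backslash\mathbb H$ is $\pi/3$ times the sum of the widths. Hence $\Delta\lambda$ has mean $6\bar v$.

The substitution $\tau=r-1/(c^2z)$ preserves $\sigma$ and gives $H_r(\tau)=\operatorname{Im}z$. On the disc $B_r=\{H_r\ge\frac34\}$ we therefore have
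$$w(\tau)=\log|G_r(z)|+\tfrac k2\log\operatorname{Im}z+O(1),\tag{3}$$
uniformly in $r$.

**Step 2: uniform integrability.** For a bounded interval $I$, let $\Pi_\varepsilon=\{x\in I,\ \varepsilon\le y\le\frac12\}$. We claim that
$$\lim_{\Lambda\to\infty}\ \sup_{0<\varepsilon<1/2}\ \varepsilon\int_{\Pi_\varepsilon\cap\{|w|>\Lambda\}}|w|\,d\sigma=0.\tag{4}$$

The set $\Pi_\varepsilon$ is covered by discs $B_{a/c}$ with $c^2\le4/(3\varepsilon)$, with $O(c)$ discs for each $c$. In the coordinate $z$, the set $B_r\cap\{y\ge\varepsilon\}$ becomes the compact set
$$E(R)=\{\operatorname{Im}z\ge\tfrac34,\ |z|^2\le R\operatorname{Im}z\},\qquad R=\frac1{c^2\varepsilon}.$$
For $\frac34\le Y\le R$, the slice of $E(R)$ at height $Y$ lies in $|\operatorname{Re}z|\le X$, where $X=\sqrt{RY}\ge Y$.

The function $U=\log(A/|G_r|)$ is nonnegative and superharmonic. By (L) with $t=\max(A,4X)$, there is a point $z_1$ with
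$$\operatorname{Im}z_1\ge2X,\qquad|z_1|\ll X,\qquad U(z_1)\ll X^{2/3}.$$
The Poisson kernel of the half-plane $\operatorname{Im}z>Y$ at $z_1$ is $\gg1/X$ on the slice. Since $U(z_1)$ dominates the Poisson integral of $U$, we get
$$\int_{-X}^XU(s+iY)\,ds\ll X^{5/3}.$$
By (3),
$$\int_{E(R)}|w|\,d\sigma\ll\int_{3/4}^R(RY)^{5/6}\,\frac{dY}{Y^2}\ll R^{5/6}.$$
So for $0<\delta<1$, the fractions with $c\le\delta\varepsilon^{-1/2}$ contribute to (4) at most a constant times
$$\varepsilon\sum_{c\le\delta\varepsilon^{-1/2}}c\,(c^2\varepsilon)^{-5/6}\ll\delta^{1/3}.$$

For the remaining $O(1/\varepsilon)$ fractions we have $E(R)\subset E(\delta^{-2})$. The holomorphic functions on $\operatorname{Im}z>\frac12$ that satisfy (U) and (L) form a compact family not containing $0$. On such a family $\log|G|$ is bounded in $L^2$ of any compact set. Indeed, by Hurwitz's theorem, the terms of a convergent sequence eventually factor locally as a monic polynomial of fixed degree with bounded roots, times a function bounded above and below.

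These fractions therefore contribute $O_\delta(1/\Lambda)$. Letting $\Lambda\to\infty$ and then $\delta\to0$ proves (4).

**Step 3: counting.** Take $\psi\in C_c^\infty(\mathbb R)$ and $\phi\in C_c^\infty(0,\infty)$. As distributions, $\Delta\log|F|=\Delta w+\frac k2-\Delta\lambda$. Testing against $\psi(x)\phi(y/\varepsilon)$ gives
$$\begin{aligned}2\pi\varepsilon\sum_{F(\rho)=0}\psi(\operatorname{Re}\rho)\,\phi\Big(\frac{\operatorname{Im}\rho}\varepsilon\Big)={}&\iint\Big(\frac k2-\Delta\lambda(x+i\varepsilon t)\Big)\psi(x)\phi(t)\,\frac{dx\,dt}{t^2}\\&+\iint w(x+i\varepsilon t)\big(\psi(x)\phi''(t)+\varepsilon^2\psi''(x)\phi(t)\big)\,dx\,dt.\end{aligned}$$
By (2), the first integral tends to $\kappa\int\psi\cdot\int\phi(t)t^{-2}dt$.

To treat the second, put $w_\Lambda=\max(-\Lambda,\min(w,\Lambda))$. This is a bounded Lipschitz function of $y^{k/2}|F|e^\lambda$. Replacing $y^{k/2}F$ by $\Phi$ turns it into a bounded continuous function on $\mathcal X$. By (A), the resulting change is $o(1)$ while $b_\tau$ lies in a fixed compact subset of $\mathcal X$. By (2), the horocycles spend arbitrarily little time outside a large compact set.

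Thus (2) shows that $\int\psi(x)w_\Lambda(x+iy)\,dx$ has a limit as $y\to0$. Since $\int\phi''=0$, the second integral tends to $0$ when $w$ is replaced by $w_\Lambda$. By (4) it tends to $0$ for $w$ itself.

Approximating indicator functions from above and below, we obtain
$$\varepsilon\,\#\{\rho:\ F(\rho)=0,\ \operatorname{Re}\rho\in I,\ \varepsilon<\operatorname{Im}\rho\le2\varepsilon\}\longrightarrow\frac{\kappa|I|}{4\pi}.$$
Summing over dyadic ranges gives (1). ∎

## 3. Continuous lifts

Say that $F$ *lifts* in weight $k$ if $y^{k/2}F(\tau)=\Phi(b_\tau)$ for some $\Gamma$ and some continuous $\Phi$ on $\mathcal X$.

**Lemma 6.** *Every $F\in\mathcal R_k$ lifts.*

*Proof.* A smooth function $h$ that is invariant in weight $k$ has the smooth lift $\Phi_h(\mathbf x)=(h|\mathbf x)(i)$. Lifting is preserved by products, and by sums in a fixed weight. If $F$ is holomorphic with lift $\Phi$, then Cauchy's formula shows that $F'$ has the lift
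$$\frac1{2\pi i}\oint_{|\zeta-i|=1/2}\frac{\Phi(\mathbf xb_\zeta)}{(\operatorname{Im}\zeta)^{k/2}(\zeta-i)^2}\,d\zeta .$$
This covers $E_2=\frac{12}{\pi i}\eta'/\eta$. Since $M=\widehat M-g^*$, it remains to lift $g^*$ and $\tilde g$.

For $t\ge1$, the function $\Phi_g(\mathbf xb_{it})$ is bounded if $k=\frac12$, because $g$ is cuspidal. If $k=\frac32$ it is $O(t^{1/4})$, locally uniformly in $\mathbf x$. Hence $g^*$ has the continuous lift
$$\int_1^\infty\overline{\Phi_g(\mathbf xb_{it})}\;t^{k/2-1}(1+t)^{-k}\,dt .$$

Termwise integration gives, for $k=\frac12$ and $k=\frac32$ respectively,
$$\tilde g(\tau)=\sqrt2\int_0^\infty\frac{g(\tau+it)}{t^{1/2}}\,dt,\qquad \tilde g(\tau)=\frac1{2\sqrt2\,\pi}\int_0^\infty\frac{g(\tau)-g(\tau+it)}{t^{3/2}}\,dt.\tag{5}$$
So $\tilde g$ lifts to a constant multiple of
$$\int_1^\infty\frac{t^{-3/4}\Phi_g(\mathbf xb_{it})}{(t-1)^{1/2}}\,dt\qquad\text{or}\qquad\int_1^\infty\frac{\Phi_g(\mathbf x)-t^{-1/4}\Phi_g(\mathbf xb_{it})}{(t-1)^{3/2}}\,dt .$$
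Both integrals converge locally uniformly in $\mathbf x$. ∎

## 4. The local form at a rational point

Fix a normal subgroup $\Gamma$ of finite index under which the finitely many modular forms, shadows and completions in use are invariant. Choose $N$ such that $\Gamma$ contains translation by $N$. The space
$$\Omega=(\Gamma\backslash\mathrm{Mp}_2(\mathbb Z))\times(\mathbb R/N\mathbb Z)$$
is compact. For each $r=a/c$, choose $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with the principal square root, and put $\omega(r)=(\gamma,\xi)$ with $\xi=-d/c$. Since $\gamma(\xi+z)=r-1/(c^2z)$, we have $h^{[r]}(z)=(h|\gamma)(\xi+z)$.

Define the sectors
$$\Sigma^+=\{-\tfrac{3\pi}4<\arg z<\tfrac{3\pi}4\},\qquad\Sigma^-=\{\tfrac\pi4<\arg z<\tfrac{7\pi}4\},\qquad S=\{\tfrac\pi4<\arg z<\tfrac{3\pi}4\}.$$
Then $\Sigma^+\cap\Sigma^-=S\cup(-S)$. On $\Sigma^\pm$ we define $z^{1/2}$ using the displayed range of $\arg z$. The two branches agree on $S$ and are opposite on $-S$.

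In this section $C$ denotes nonzero constants that may change from one occurrence to the next. They do not depend on $r$, on $\omega$ or on the sign $\pm$.

**Lemma 7.** *Let $Z$ be a false or mock form of weight $k$ with shadow $g$. For $\omega=(\gamma,\xi)\in\Omega$ write*
$$g_\omega(z)=(g|\gamma)(\xi+z)=\sum_{\mu\ge0}\alpha_\mu e(\mu z),\qquad\tilde g_\omega(z)=\sum_{\mu>0}\alpha_\mu\mu^{k-1}e(\mu z).$$
*There are holomorphic functions $R_\omega^\pm$ on $\Sigma^\pm$ that depend continuously on $\omega$. Each derivative $\partial^jR^\pm_\omega$, $j\ge0$, is bounded for $|z|\ge\frac12$, uniformly in $\omega$. They satisfy:*

| | $Z$ false | $Z$ mock |
|---|---|---|
| $Z^{[r]}-R^\pm_\omega$ on $\mathbb H\cap\Sigma^\pm$, for $\omega=\omega(r)$ | $\pm C\,\tilde g_\omega(z)$ | $Q_\gamma(\xi+z)$ |
| $R_\omega^+-R_\omega^-$ on $S$ | $C\,\tilde g_\omega(z)$ | $0$ |
| $R_\omega^++R_\omega^-$ on $-S$ | $0$ | $C\,\overline{\tilde g_\omega(\bar z)}$ |

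*Proof.* Let $\theta_+=7\pi/8$ and $\theta_-=\pi/8$. For $z\in\Sigma^\pm$ put
$$J^\pm(z)=\partial_z^{\,k-1/2}\Big(2\alpha_0z^{1/2}+z^{-1/2}\int_0^{e^{i\theta_\pm}\infty}\frac{g_\omega(\zeta)-\alpha_0}{(1-\zeta/z)^{1/2}}\,d\zeta\Big),$$
with the principal root in the integrand. Here $k-\frac12$ is $0$ or $1$, and $\alpha_0=0$ when $k=\frac12$.

On rays in $\mathbb H$ the numerator is $O(|\zeta|^{-3/4})$ at $0$ and exponentially small at $\infty$, uniformly in $\omega$. The factor $|1-\zeta/z|$ is bounded below for $z$ in a sector slightly wider than $\Sigma^\pm$. Dominated convergence and Cauchy's estimates show that $J^\pm$ has the stated continuity and bounds.

For $\operatorname{Im}z<0$ we may rotate the ray to the imaginary axis. This gives
$$J^\pm(z)=\pm C\int_0^\infty g_\omega(iY)\,(z-iY)^{-k}\,dY,\tag{6}$$
with the principal power. When $k=\frac32$, the constant term is accounted for by $-\frac12\int_0^{i\infty}(z-\zeta)^{-3/2}d\zeta=z^{-1/2}$.

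For $\operatorname{Im}z>0$ we deform the ray into the segment $[0,z]$ followed by the ray $z+te^{i\theta_\pm}$, $t>0$. On this second ray $z^{-1/2}(1-\zeta/z)^{-1/2}=\pm i(\zeta-z)^{-1/2}$. Integrating termwise there gives
$$J^\pm(z)=\partial_z^{\,k-1/2}\int_0^z\frac{g_\omega(\zeta)}{(z-\zeta)^{1/2}}\,d\zeta\ \pm\ C\,\tilde g_\omega(z).\tag{7}$$

Now let $\omega=\omega(r)$ and $h(Y)=g_\omega(iY)$, so that
$$g\big(r+i/(c^2Y)\big)=(icY)^{2-k}h(Y).$$
We compute $Z^{[r]}(is)$ for $s>0$, which corresponds to $\tau=r+i/(c^2s)$.

*The false case.* In (5), substitute $\tau+it=r+i/(c^2Y)$, so that $t=(s-Y)/(c^2sY)$. The powers of $c$ cancel. For $k=\frac12$ we get
$$Z^{[r]}(is)=C\int_0^sh(Y)(s-Y)^{-1/2}\,dY.$$
For $k=\frac32$ we get $C$ times
$$\int_0^s\frac{(s/Y)^{1/2}h(s)-h(Y)}{(s-Y)^{3/2}}\,dY=\frac{2h(s)}{s^{1/2}}+\int_0^s\frac{h(s)-h(Y)}{(s-Y)^{3/2}}\,dY=2\frac d{ds}\int_0^s\frac{h(Y)\,dY}{(s-Y)^{1/2}} .$$
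The first equality uses $\int_0^1(u^{-1/2}-1)(1-u)^{-3/2}du=2$. The second is Marchaud's formula for the half-derivative, and follows by integration by parts.

By analytic continuation, $Z^{[r]}$ is $C$ times the first term on the right of (7). Take $R_\omega^\pm=CJ^\pm$. Then (6) and (7) give the first column of the table.

*The mock case.* Substituting $t=1/(c^2Y)$ in the definition of $g^*$ gives
$$(g^*)^{[r]}(is)=-\int_0^s\overline{h(Y)}\,(Y+s)^{-k}\,dY.$$
The definition of a mock form gives
$$\widehat Z^{[r]}(is)=Q_\gamma(\xi+is)+\int_s^\infty\overline{h(Y)}\,(Y+s)^{-k}\,dY.$$
Subtracting and continuing analytically, we get
$$Z^{[r]}(z)=Q_\gamma(\xi+z)+C\int_0^\infty\overline{g_\omega(iY)}\,(z+iY)^{-k}\,dY .$$
By (6) we may take $R_\omega^\pm(z)=\pm C\,\overline{J^\pm(\bar z)}$. Then (6) and (7) give the second column. ∎

## 5. Non-cancellation

The next lemma uses the fact that the sectors $\Sigma^\pm$ are wider than a half-plane.

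**Lemma 8.** *Let $\mathcal H$ be a family of holomorphic functions on $\Sigma^+\cap\{|z|>z_0\}$, where $z_0\ge1$, that is compact for locally uniform convergence. Suppose that $0\notin\mathcal H$ and that $|h(z)|\le B|z|^B$ for all $h\in\mathcal H$. Then there is $A$ such that*
$$\max_{\mathcal D_t}\log|h|\ge-At^{2/3}\qquad(h\in\mathcal H,\ t\ge A).$$
*In particular, suppose that a function is holomorphic and of polynomial growth near infinity in $\Sigma^+$ or $\Sigma^-$. If it is $O(e^{-\delta|z|})$ in $S$ or in $-S$ for some $\delta>0$, then it vanishes identically.*

*Proof.* Dividing by $Bz^B$, we may assume $|h|\le1$. In the variable $\zeta=z^{2/3}-z_0^{2/3}$, the function $U=-\log|h|$ is nonnegative and superharmonic on $\operatorname{Re}\zeta>0$.

Let $\zeta_t$ be the image of $it$. For large $t$ we have $\operatorname{Re}\zeta_t\asymp|\zeta_t|\asymp t^{2/3}$. Let
$$\mathcal G(\zeta)=\log\left|\frac{\zeta+\bar\zeta_t}{\zeta-\zeta_t}\right|$$
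be the Green function with pole $\zeta_t$. The image of $\mathcal D_t$ contains the disc $\{\mathcal G\ge c_1\}$, with $c_1>0$ independent of $t$.

Put $m=\min_{\mathcal D_t}U$. The minimum principle gives $U\ge m\mathcal G/c_1$ outside that disc. On the fixed disc $|\zeta-2|\le1$ we have $\mathcal G\gg t^{-2/3}$. By compactness, the minimum of $U$ on this fixed disc is bounded uniformly in $h$. Hence $m\ll t^{2/3}$.

The last assertion follows by applying this to a single function and reflecting in the coordinate axes. ∎

Let $K$ be the field of convergent Laurent series in $z^{-1/2}$ with finite polar part. We regard its elements as functions near infinity in $\Sigma^+$. They can be continued to $\Sigma^-$ through $S$ or through $-S$.

Call false or mock forms $Z_1,\dots,Z_m$ *independent* if the shadows of those of any one kind and weight are linearly independent. Write $k_l$, $g_l$ and $R^\pm_{l,\omega}$ for the data attached to $Z_l$.

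**Lemma 9.** *If $Z_1,\dots,Z_m$ are independent, then for every $\omega\in\Omega$ the functions $\partial^jR^+_{l,\omega}$, with $1\le l\le m$ and $j\ge0$, are algebraically independent over $K$.*

*Proof.* Let $\mathcal V$ be the $K$-vector space with basis the symbols $(l,j)$. To $u\in\mathcal V$ we attach three functions:

* $u^+$ is the corresponding combination of the $\partial^jR^+_{l,\omega}$;
* $u^\uparrow$ is the combination of the $\partial^jR^-_{l,\omega}$, with coefficients continued through $S$;
* $u^\downarrow$ is the combination of the $-\partial^jR^-_{l,\omega}$, with coefficients continued through $-S$.

By Lemma 7,
$$u^+-u^\uparrow=\sum_{\mu>0}c_\mu(u)\,e(\mu z)\ \text{ on }S,\qquad u^+-u^\downarrow=\sum_{\mu<0}c_\mu(u)\,e(\mu z)\ \text{ on }-S.$$
Here $\mu\in\frac1N\mathbb Z$, and the linear forms $c_\mu:\mathcal V\to K$ take constant values on the basis. Each sum is a finite $K$-combination of convergent series with constant coefficients, so its tail is exponentially smaller than its first nonzero term.

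*The forms $c_\mu$ have no common zero $u\neq0$.* Their matrix has complex entries, so it suffices to consider complex combinations of the basis. Only false forms contribute to $\mu>0$, and only mock forms to $\mu<0$.

For false $Z_l$, the sequence $(\mu^{1/2}c_\mu(l,j)e(-\mu\xi))_{\mu>0}$ is a nonzero multiple of the coefficient sequence of
$$\partial^{\,j+k_l-1/2}(g_l|\gamma).$$
This is a quasimodular form with zero constant term. Its weight $k_l+2j+1$ determines both $k_l$ and $j$. Quasimodular forms of distinct weights are linearly independent, and within one weight these forms are independent by hypothesis. The mock case is the complex conjugate. This proves the claim.

Now suppose that $P(u_1^+,\dots,u_n^+)=0$, where $u_1,\dots,u_n\in\mathcal V$ are linearly independent and $0\ne P\in K[x_1,\dots,x_n]$. Choose such a relation with $n$ minimal, and then with $\deg P$ minimal.

Some $c_\mu$ is nonzero on the span of the $u_l$. Assume that this happens for a positive $\mu$, and take the least one. (Otherwise use $-S$, $u^\downarrow$, and the negative $\mu$ closest to $0$.) After a $K$-linear change of variables, $c_\mu(u_1)=1$ and $c_\mu(u_l)=0$ for $l>1$.

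Continue the coefficients of $P$ through $S$. Then $P(u^\uparrow)$ has polynomial growth in $\Sigma^-$. On $S$ it equals $P(u^\uparrow)-P(u^+)$, which is exponentially small. By Lemma 8, $P(u^\uparrow)=0$. Taylor's formula now gives, on $S$,
$$0=P(u^+)-P(u^\uparrow)=e(\mu z)\Big(\frac{\partial P}{\partial x_1}(u^+)+O(e^{-\delta|z|})\Big)$$
for some $\delta>0$. By Lemma 8 again, $\frac{\partial P}{\partial x_1}(u^+)=0$.

Minimality of the degree forces $\partial P/\partial x_1$ to be the zero polynomial. So $P$ does not involve $x_1$, contradicting the minimality of $n$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

The map $g\mapsto\tilde g$ is linear, a mock form with zero shadow is modular, and derivatives of modular forms are polynomials in $E_2$ with modular coefficients. So we can write
$$F=\sum_{n,\alpha}h_{n,\alpha}\,E_2^{\,n}\prod_{l,j}(\partial^jZ_l)^{\alpha_{lj}},$$
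where the $Z_l$ are independent, the $h_{n,\alpha}$ are modular forms, and every term has weight $k$.

The operation $F\mapsto F^{[r]}$ is multiplicative. It also satisfies
$$(F')^{[r]}=\Big(\partial+\frac kz\Big)F^{[r]},\qquad E_2^{[r]}(z)=E_2(\xi+z)+\frac6{\pi iz}.$$
Thus $(\partial^jZ_l)^{[r]}=\nabla_{lj}Z_l^{[r]}$, where $\nabla_{lj}$ is $\partial^j$ plus lower order terms with coefficients in $\mathbb C[1/z]$. Put $X^\pm_{lj,\omega}=\nabla_{lj}R^\pm_{l,\omega}$. These functions are uniformly bounded for $|z|\ge\frac12$. By Lemma 9, the $X^+_{lj,\omega}$ are algebraically independent over $K$.

For mock $Z_l$, expanding $\nabla_{lj}$ gives
$$\nabla_{lj}\big[Q_{l,\gamma}(\xi+z)\big]=Q_{lj,\gamma}(\xi+z,1/z),$$
where $Q_{lj,\gamma}(\tau,T)$ is a polynomial in $T$ with $q$-series as coefficients. For false $Z_l$ put $Q_{lj,\gamma}=0$. With indeterminates $T$ and $X_{lj}$, define
$$P_\gamma(\tau;T,X)=\sum_{n,\alpha}(h_{n,\alpha}|\gamma)(\tau)\Big(E_2(\tau)+\frac{6T}{\pi i}\Big)^n\prod_{l,j}\big(X_{lj}+Q_{lj,\gamma}(\tau,T)\big)^{\alpha_{lj}}.$$

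Among the pairs with $h_{n,\alpha}\ne0$, choose one with $\sum\alpha_{lj}$ maximal, and then with $n$ maximal. Call its coefficient $h$. The coefficient of $T^nX^\alpha$ in $P_\gamma$ is $(6/\pi i)^n\,h|\gamma$, so $P_\gamma\neq0$. Write
$$P_\gamma=P^0_\gamma(T,X)\,q^{v(\gamma)}+(\text{higher powers of }q),\qquad0\ne P_\gamma^0\in\mathbb C[T,X].$$
Then $v(\gamma)\in\frac1N\mathbb Z$, and
$$v(\gamma)\le\operatorname{ord}(h|\gamma).\tag{8}$$

The number $v(\gamma)$ depends only on $\Gamma\gamma$. Multiplying $\gamma$ on the right by a translation translates $\tau$. Multiplying it by a central element multiplies $P_\gamma$ and the variables $X_{lj}$ by roots of unity. Neither operation changes $v(\gamma)$. Hence $v(\gamma)$ is a $\Gamma$-invariant function of the cusp $\gamma\infty$.

We apply Proposition 5 with this $v$. Condition (A) is Lemma 6. Let $\omega=\omega(r)$, and let $z\in\Sigma^\pm$ with $\operatorname{Im}z\ge\frac12$. Lemma 7 gives
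$$F^{[r]}(z)=P_\gamma\big(\xi+z;\ 1/z,\ X_\omega^\pm(z)+O(e^{-2\pi\operatorname{Im}z/N})\big).$$
There are only finitely many $P_\gamma$, each with finitely many monomials in $T$ and $X$. Therefore
$$e(-v(r)\xi)\,G_r(z)=P^0_\gamma\big(1/z,X^\pm_\omega(z)\big)+O(e^{-2\pi\operatorname{Im}z/N}),\tag{9}$$
uniformly in $r$. The two sectors cover $\mathbb H$, so (U) follows.

The functions $P_\gamma^0(1/z,X_\omega^+(z))$, for $\omega\in\Omega$, form a compact and uniformly bounded family on $\Sigma^+\cap\{|z|>1\}$. By algebraic independence, none of them is zero. Lemma 8 shows that each has maximum modulus at least $e^{-At^{2/3}}$ on $\mathcal D_t$. The error in (9) is $O(e^{-\pi t/N})$ there, so (L) follows after increasing $A$. ∎

### Proof of Theorem 2

If $F$ is not modular, the pair $(n,\alpha)$ chosen above is not $(0,0)$. The factors $E_2$ and $\partial^jZ_l$ all have weight at least $\frac12$, so $h$ has weight at most $k-\frac12$.

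The form $h$ has no poles in $\mathbb H$. By the classical valence formula, the mean of $\operatorname{ord}(h|\gamma)$ is at most one twelfth of its weight. Now (8) gives $\bar v_F\le(k-\frac12)/12$, that is, $\kappa(F)\ge\frac14$.

By Theorem 3, equality holds for every nonzero false form of weight $\frac12$. ∎

### Proof of Theorem 3

Take $Z_1=Z$. The function $B$ is a polynomial in $E_2$ with entire coefficients. Hence
$$P_\gamma=X_{1j}+Q_{1j,\gamma}+(\text{terms free of }X\text{ and of order}\ge0).$$
If $Z$ is mock and $\operatorname{ord}Q_\gamma<0$, then $Q_{1j,\gamma}$ has the same order as $Q_\gamma$. In all other cases it has no negative powers of $q$. This proves the formulas for $v_F$. In particular $v\le0$, and $P_\gamma^0$ involves $X_{1j}$ whenever $v(\gamma)=0$.

We apply Proposition 5 to $F-p$, with the same $v$ and $\Phi$. Condition (A) holds because $k>0$. The function
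$$p^{[r]}(z)=(cz)^{-k}\,p\big(r-1/(c^2z)\big)$$
continues to $\Sigma^\pm$, belongs to $K$, and is $O(c^{-k})$ for $|z|\ge\frac12$. Since $v\le0$, condition (U) holds.

If $v(r)<0$, the contribution of $p^{[r]}$ is absorbed by the error term in (9), so (L) holds as before. If $v(r)=0$, the main term in (9) becomes
$$P_\gamma^0(1/z,X^+_\omega)-p^{[r]}.$$
Since $p$ is periodic, each $c$ gives only finitely many functions $p^{[r]}$. Together with $0$ they therefore form a compact family. By Lemma 9, no function $P_\gamma^0(1/z,X_\omega^+)$ with $v(\gamma)=0$ lies in $K$. So the differences lie in a compact family that omits $0$, and Lemma 8 gives (L). ∎

## 7. Proof of Corollary 4

Formula (1) is unchanged when $\tau$ is rescaled by a positive constant. If $F=q^bF_0(q)$, then the nonzero solutions of $F_0(q)=a$ correspond to the zeros of $F-aq^b$. By Theorem 3, it suffices to compute $\kappa$ in each case.

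**Partial theta series.** Write $\chi=\chi_0+\chi_1$, where $\chi_0$ has the parity of $\nu$ and $\chi_1\neq0$ has the opposite parity. Unary theta series with periodic coefficients are entire modular forms, and those of weight $\frac32$ are cuspidal [Sh]. Up to an additive constant, the $\chi_0$-part of the series is a derivative of such a form. The $\chi_1$-part is a nonzero multiple of $\partial^{\lfloor\nu/2\rfloor}\tilde g$, where
$$g=\tfrac12\sum_{n\in\mathbb Z}n\,\chi_1(n)q^{n^2}\quad(\nu\text{ even}),\qquad g=\tfrac12\sum_{n\in\mathbb Z}\chi_1(n)q^{n^2}\quad(\nu\text{ odd}).$$
Both parts have weight $\nu+\frac12$. So $v_F=0$ and $\kappa=\frac\nu2+\frac14$.

Rogers' series corresponds to $\nu=0$ and $\chi=\left(\frac{-4}{\cdot}\right)$. Since $qD(q^8)=\sum_{n\ge1}\left(\frac2n\right)nq^{n^2}$, the series $D$ corresponds to $\nu=1$ with an even character. In the same way, the moment series $N_n$ of [R] has $\kappa=n+\frac34$.

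**Third order mock theta functions.** Zwegers [Zw] showed that
$$q^{-1/24}f(q),\qquad2q^{1/3}\omega(q^{1/2}),\qquad2q^{1/3}\omega(-q^{1/2})$$
are mock forms of weight $\frac12$ with nonzero shadows. The group $\mathrm{Mp}_2(\mathbb Z)$ permutes their completions transitively, up to roots of unity. So for each of them, $v=-\frac1{24}$ on one third of the cosets and $v=0$ on the others. Thus $\kappa=\frac14+\frac6{72}=\frac13$.

**Class numbers.** The series $-\frac1{12}+\sum_{n\ge1}H(n)q^n$ is mock of weight $\frac32$ with nonzero shadow, and its completion has polynomial growth at every cusp [Za1]. Thus $v=0$ and $\kappa=\frac34$.

**Mathieu moonshine.** The series $q^{-1/8}(-1+45q+231q^2+\cdots)$ is mock of weight $\frac12$, with shadow a nonzero multiple of $\eta^3$. Its completion transforms under all of $\mathrm{Mp}_2(\mathbb Z)$ by a character [DMZ]. Thus $v=-\frac18$ and $\kappa=\frac14+\frac68=1$. ∎
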